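\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

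\title{On the very ampleness of adjoint bundles on threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Reider-type criterion for very ampleness on smooth projective $3$-folds. For an ample divisor $L$ and $m\geq 7$, the divisor $K_X+mL$ fails to be very ample if and only if it fails to embed a curve at a point of one explicit determinantal type. For $m\geq 11$ we also show that ordinary log canonical centres never obstruct the separation of a tangent vector, however singular they are. We do not obtain a uniform bound for all $3$-folds.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample divisor on a smooth complex projective variety $X$ of dimension $n$. Fujita conjectured that $K_X+mL$ is free for $m\geq n+1$ and very ample for $m\geq n+2$. For freeness, Angehrn and Siu \cite{AS} found a quadratic bound, Han \cite{Han} found a linear one, and the preprint \cite{OAI} gives the conjectured one. Much less is known about very ampleness. Demailly \cite{Dem} and Siu \cite{Siu} gave bounds for $2K_X+mL$, but for $K_X+mL$ we know of no bound depending only on $n$, even when $n=3$. The situation in low dimension is as follows.

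\begin{thm}[{\cite{Reider}, \cite{EL}, \cite[(2.7)]{Fujita}}]\label{known}
Let $N$ be an ample divisor on a smooth projective variety $X$. Suppose that $N^d\cdot Z\geq m^d$ for every subvariety $Z$ of dimension $d>0$.
\begin{enumerate}
\item If $\dim X=2$ and $m\geq 4$, then $K_X+N$ is very ample.
\item If $\dim X=3$ and $m\geq 6$, then $|K_X+N|$ defines an injective morphism.
\end{enumerate}
\end{thm}

On a surface, Reider's method also describes the obstruction. If $N^2$ is large, a failure of very ampleness is caused by a curve $W$ with $(K_X+N)\cdot W\leq 2p_a(W)$. Our purpose is to find the corresponding description on $3$-folds, where tangent vectors are the missing case.

A \emph{tangent vector} at $x$ is a subscheme of length two supported at $x$. A \emph{curve} is a projective scheme of pure dimension one without embedded points, and $p_a(W)=1-\chi(\OO_W)$.

\begin{definition}\label{unproj}
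Let $\tau$ be a tangent vector at a point $x$ of a smooth $3$-fold. A curve $W$ is an \emph{unprojection along $\tau$} if there are analytic coordinates $u,y,z$ at $x$ with $\II_\tau=(u^2,y,z)$, an integer $e\geq 1$, and a $2\times 2$ matrix $A$ over $\bC\{y,z\}$ with $A(0)$ nilpotent, such that the ideal of $W$ at $x$ is $(G_0,G_1,G_2)$, where
$$
G_0=\det(uI-A),\qquad
\begin{pmatrix}G_1\\ G_2\end{pmatrix}=(uI-A)\begin{pmatrix}y^e\\ z\end{pmatrix}.
$$
\end{definition}

These are the equations of a Kustin--Miller unprojection of a plane curve germ (cf.\ \cite{PR}). Here is our main result.

\begin{thm}\label{main}
Let $N$ be an ample divisor on a smooth projective $3$-fold $X$. Let $m\geq 7$ be a rational number such that $N^d\cdot Z\geq m^d$ for every subvariety $Z$ of dimension $d>0$.

Then $K_X+N$ fails to be very ample if and only if there are a tangent vector $\tau$ at a point $x$ and a curve $W\subset X$, which is an unprojection along $\tau$, such that $H^0(W,K_X+N)\to H^0(\tau,K_X+N)$ is not surjective. In that case $W$ can be chosen so that
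\begin{enumerate}
\item $(K_X+N)\cdot W\leq 2p_a(W)$;
\item some irreducible component $C$ of $W_{\rm red}$ satisfies $\mult_xC>(1-\frac5m)N\cdot C$.
\end{enumerate}
\end{thm}

The equations force $C$ to have large genus, which gives a numerical test.

\begin{cor}\label{numerical}
Let $L$ be an ample divisor on a smooth projective $3$-fold $X$ and $m\geq 7$ an integer. If $4(K_X+5L)\cdot C<(m-5)^2(L\cdot C)^2$ for every integral curve $C$, then $K_X+mL$ is very ample.
\end{cor}

The curve $W$ lies in the non-klt locus of an effective $\bQ$-divisor $D$. Call an integral curve $C$ an \emph{ordinary centre} of $D$ if $\mult_CD=2$ and the divisor obtained by blowing up $C$ is the only non-klt place of $(X,D)$ with centre $C$. For such centres we have a uniform bound.

\begin{thm}\label{main2}
Let $X$, $N$, $m$ be as in Theorem \ref{main}, with $m\geq 11$, and let $\tau$ be a tangent vector at $x$. Let $D\sim_\bQ tN$ be effective, with $t<\frac5m$, $\lfloor D\rfloor=0$, and multiplier ideal $\JJ(D)\subset\II_\tau$. If every integral curve through $x$ in the non-klt locus of $D$ is an ordinary centre, then $|K_X+N|$ separates $\tau$.
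\end{thm}

A divisor $D$ satisfying all of these conditions except the one on centres always exists (Section 3). No bound on the singularities of the centres at $x$ is assumed. The next example shows that a bound on $\mult_xD$ would not supply one.

\begin{example}
For $k\geq 3$, the equations $uy=z^k$, $uz=y^k$, $u^2=(yz)^{k-1}$ define an unprojection with $k+1$ branches
$$
(u,y,z)=(\zeta^{-1}t^{k-1},t,\zeta t),\qquad \zeta^{k+1}=1.
$$
The function $G_2-\zeta G_1$ is divisible by $z-\zeta y$. The quotient defines a smooth surface $H_\zeta$ containing all branches but one. Every branch is an ordinary centre of $D=\frac2k\sum_\zeta H_\zeta$, although $D$ has multiplicity only $2+\frac2k$ at the origin.
\end{example}

These results fall short of Fujita's conjecture for $3$-folds, even with a larger constant. We do not know whether a curve as in Theorem \ref{main} exists, and we cannot exclude it when the centres are not ordinary.

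The argument runs as follows. In Section 3 we scale a boundary until its multiplier ideal enters $\II_\tau$. Just before this moment the ideal contains a coordinate function $u$, and the jump is a module over the normalization of a curve $C$. In Section 4, duality turns the failure of separation into a rational form with support $W$, and the function $u$ determines the equations of $W$. In Section 5 we use that $G_1$ and $G_2$ link $W$ to a multiple structure on a smooth arc. A reciprocity law then bounds the total contribution of the branches of $W$ by an intersection number on this arc.

\section{Preliminaries}

We work over $\bC$. Local rings and stalks are analytic.

\subsection{Vanishing theorems}
We refer to \cite[Chapters 9 and 11]{Laz} for multiplier ideals, Nadel vanishing, local vanishing, Skoda's theorem and Fujita approximation. We also need Koll\'ar's vanishing theorem.

\begin{thm}[{\cite[Theorem 10.19]{Kollar}}]\label{kollar}
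Let $h:E\to T$ be a surjective morphism of smooth projective varieties. Let $\Theta\geq 0$ be a $\bQ$-divisor and $M$ a divisor on $E$ such that $M-K_E-\Theta$ is numerically the pull-back of an ample $\bQ$-divisor. Then $H^1(T,h_*(\OO_E(M)\otimes\JJ(\Theta)))=0$.
\end{thm}

The statement with a multiplier ideal follows from the klt statement on a log resolution.

\subsection{Residues}\label{residues}
Let $\KK^\bullet$ be the Cousin resolution of $\omega_X$ on a smooth projective $3$-fold, with differential $\partial$ (see \cite{RD}). The summand of $\KK^3$ at $x$ is the space of linear functionals on $\OO_{X,x}$ that kill a power of the maximal ideal. If $Z\subset X$ is a subscheme of dimension at most one and $M$ is a line bundle, Serre duality gives an exact sequence
\begin{equation}\label{duality}
\Hom(M|_Z,\KK^2)\xrightarrow{\ \partial\ }\Hom(M|_Z,\KK^3)\to H^0(Z,M)^*\to 0.
\end{equation}
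For a curve $W$, the sections of $\KK^2$ killed by $\II_W$ are the rational sections of $\omega_W$, and $\omega_W$ consists of those killed by $\partial$. The component of $\partial\theta$ at $x$ is the functional $f\mapsto\Res(f\theta)$.

Locally this has the following form. Put $S=\OO_{W,x}$, let $y$ be a non-zero-divisor in its maximal ideal, and set $K=\bC\{y\}[y^{-1}]$ and $Q=S[y^{-1}]$. Meromorphic forms are elements of $\Hom_K(Q,K\,dy)$, and $\Res(\theta)$ is the residue of $\theta(1)$. For a $\bC\{y\}$-subalgebra $S_0\subset S$ of finite colength,
\begin{equation}\label{canonical}
\omega_{S_0}=\{\theta\mid \Res(S_0\theta)=0\}.
\end{equation}
When $S$ is reduced, $\Res$ is the sum of the usual residues on the branches.

We will also use Parshin's reciprocity law \cite{Parshin}. For non-zero meromorphic functions $f,g$ on a normal surface germ,
\begin{equation}\label{parshin}
\sum_\Gamma\ord\Big(\big(f^{v_\Gamma(g)}/g^{v_\Gamma(f)}\big)\big|_\Gamma\Big)=0.
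\end{equation}
Here $\Gamma$ runs over the irreducible curve germs, $v_\Gamma$ is the order along $\Gamma$, and $\ord$ is the order on the normalization of $\Gamma$.

\subsection{Socles of parameter ideals}
The following is a special case of results on socle ideals (cf.\ \cite{CP}).

\begin{lem}\label{socle}
Let $R=\bC\{y,z\}$, with maximal ideal $\fn$, and let $\fp$ be an $\fn$-primary ideal with two generators. Suppose that $\sigma\in R$ satisfies $\sigma\fn\subset\fp$ and is not integral over $\fp$. Then $\fp=(y^e,z)$ in suitable coordinates.
\end{lem}

\begin{proof}
By the determinant trick, $\sigma\fn\not\subset\fn\fp$. Since $\sigma\fn^2\subset\fn\fp$, we may choose coordinates with $\fp=(\sigma y,p)$. Write $\sigma z=\alpha\sigma y+\beta p$. As $\sigma$ and $p$ are coprime, $p$ divides $z-\alpha y$. So $p$ has order one, and we take it as the new coordinate $z$.
\end{proof}

\section{Non-klt centres attached to a tangent vector}

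From now on $X$, $N$, $m$ are as in Theorem \ref{main}. Put $L=\frac1mN$ and $M=\OO_X(K_X+N)$, so that $L^d\cdot Z\geq 1$ for all $Z$. Fix a tangent vector $\tau$ at $x$, and let $\fm$ be the maximal ideal of $\OO_{X,x}$.

\subsection{Adapted boundaries}
Let $\pi:Y\to X$ be a birational morphism from a smooth projective variety. Let $B=\sum b_iB_i$, with all $b_i>0$, be a $\bQ$-divisor whose support has simple normal crossings and contains the exceptional locus. Put
$$
\JJ_c=\pi_*\OO_Y(K_{Y/X}-\lfloor cB\rfloor).
$$

\begin{definition}
We say that $B$ is \emph{adapted} to $\tau$ if
\begin{enumerate}
\item[(a)] $H=5\pi^*L-B$ is ample;
\item[(b)] $\lfloor\pi_*B\rfloor=0$;
\item[(c)] $\JJ_c\subset\II_\tau$ for some $0<c<1$;
\item[(d)] for each $0<c\leq 1$, at most one of the numbers $cb_i$ is an integer.
\end{enumerate}
\end{definition}

The volume estimate in the next proof is due to Fujita \cite[(2.3)]{Fujita}.

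\begin{lem}\label{exists}
An adapted divisor exists.
\end{lem}

\begin{proof}
Put $d=L^3\geq 1$. Take a log resolution of $\II_\tau$, on which this ideal becomes $\OO(-T)$. The colength of $\II_\tau^{3k}$ is $2\binom{3k+2}{3}$, so $5\pi^*L-3T$ has volume at least $125d-54$. By Fujita approximation, on a higher model we can write $5\pi^*L\sim_\bQ H+B$ with $H$ ample, $H^3>125d-55$, and $B\geq 3T$. After a further blow-up and a small perturbation, the support of $B$ is as required.

Now increase all the $b_i$ by small general rational numbers. This preserves (a) and the inequality for $H^3$, and it gives (d). It also gives $cB\geq 3T$ for some $c<1$. Hence (c) holds, because $\JJ(\II_\tau^3)\subset\II_\tau$ by Skoda's theorem.

If (b) failed, then $(5\pi^*L)^2\cdot H\leq 125d-25$. The Hodge inequality would give
$$
H^3\leq\frac{(125d-25)^3}{(125d)^2}=125d-75+\frac{15}{d}-\frac1{d^2}\leq 125d-61,
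$$
which is impossible.
\end{proof}

Fix any adapted $B$, and let $c<1$ be the least number with $\JJ_c\subset\II_\tau$. Exactly one component $E$ of $B$ has an integral coefficient in $cB$, and $E$ is exceptional by (b). Write $\JJ=\JJ_c$ and $\JJ_-=\JJ_{c-\epsilon}$ for small $\epsilon>0$. Choose a general effective $H'\sim_\bQ H$ with small coefficients, and set
$$
\Delta=c\,\pi_*(B+H')\sim_\bQ 5cL.
$$
Then $\lfloor\Delta\rfloor=0$, $\pi^*\Delta=c(B+H')$, $\JJ=\JJ(\Delta)$ and $\JJ_-=\JJ((1-\epsilon)\Delta)$. By local vanishing,
$$
\JJ_-/\JJ=\pi_*\LL,\qquad \LL=\OO_E(K_{Y/X}-\lfloor cB\rfloor+E).
$$

\subsection{The jumping curve}
\emph{Assume from here on that $|M|$ does not separate $\tau$.} By Theorem \ref{known}(2), we may trivialize $M$ near $x$ by a global section. The image of $H^0(X,M)$ in $\OO_\tau$ is then $\bC\cdot 1$. Let $\xi$ be a linear functional on $\OO_{X,x}$ with kernel $\bC\cdot1+\II_\tau$. It kills all global sections of $M$, and it kills an ideal exactly when the ideal lies in $\II_\tau$.

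Thus $\xi$ induces a non-zero functional on $(\JJ_-/\JJ)_x$. Since $H^1(X,M\otimes\JJ)=0$, it kills $H^0(X,M\otimes\JJ_-/\JJ)$. Therefore $\pi(E)$ is not a point; it is an integral curve $C$ through $x$.

Let $\widetilde C$ be the normalization of $C$ and $h:E\to\widetilde C$ the induced morphism. Put $\NN=h_*\LL$. We identify a branch $b$ of $C$ at $x$ with a point of $\widetilde C$, and write $\mu_b$ for its multiplicity. The stalk $(\JJ_-/\JJ)_x=\bigoplus_b\NN_b$ is a module over
$$
\Lambda=\prod_b\OO_{\widetilde C,b}.
$$
Put $\Theta=\{\pi^*\Delta\}|_E$, which is a klt boundary. For an effective $\bQ$-divisor $P$ on $\widetilde C$ supported over $x$, define
$$
\NN_P=h_*\big(\LL\otimes\JJ(\Theta+h^*P)\big)\subset\NN(-\lfloor P\rfloor).
$$
The inclusion is an equality away from $P$, and everywhere if $P$ is integral.

\begin{lem}\label{key}
If $\deg P\leq(m-5)L\cdot C$, then $\xi$ does not vanish on the stalks of $\NN_P$ over $x$.
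\end{lem}

\begin{proof}
We have $\pi^*M|_E+\LL-K_E-\Theta-h^*P\equiv h^*((N-\Delta)|_{\widetilde C}-P)$. The divisor in parentheses has positive degree, as $c<1$. By Theorem \ref{kollar}, the global sections of $M\otimes\NN$ surject onto $\NN/\NN_P$. If $\xi$ vanished on $\NN_P$, it would therefore vanish on $\NN$.
\end{proof}

\begin{lem}\label{branches}
The following hold.
\begin{enumerate}
\item $\JJ_-\subset\fm$ at $x$.
\item $\mult_xC>(m-5)L\cdot C$.
\item If $u,y,z$ are coordinates with $\II_\tau=(u^2,y,z)$, then $u|_C\in(y,z)\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\JJ\subset\II_C$, restriction of functions defines a map $(\JJ_-/\JJ)_x\to\Lambda$. It is $\OO_{C,x}$-linear and its target is torsion free, so it is $\Lambda$-linear.

(1) Otherwise the image of this map is $\OO_{C,x}$. Being $\Lambda$-stable, it equals $\Lambda$, and $C$ is smooth at $x$. Since $\xi(\fm^2)=0$, this contradicts Lemma \ref{key} for $P=2x$.

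(2) By (1), $\xi(\fm\JJ_-)=0$. Apply Lemma \ref{key} to $P=\sum\mu_bb$.

(3) Suppose that $\ord_bu<\min\{\ord_by,\ord_bz\}$ on some branch $b$. Then $\ord_bu=\mu_b$, and every $f\in\fm$ with $\xi(f)\neq0$ has order exactly $\mu_b$ on $b$. By (1) and $\Lambda$-linearity, the functions representing elements of $\NN(-b)$ have order greater than $\mu_b$ on $b$. So $\xi$ kills $\NN(-b)$, contradicting Lemma \ref{key}.
\end{proof}

\section{The obstructing curve}

\subsection{Construction}
This subsection follows the duality argument of Catanese, Franciosi, Hulek and Reid \cite{CFHR}. Let $Z$ be the scheme defined by $\JJ$, which has dimension one. The map $H^0(X,M)\to H^0(Z,M)$ is surjective, so $\xi$ kills $H^0(Z,M)$. By \eqref{duality} there is
$$
\theta\in\Hom(M|_Z,\KK^2)\quad\text{with}\quad\partial\theta=\xi.
$$
Let $W\subset Z$ be defined by the annihilator of $\theta$. As $M|_W$ embeds in $\KK^2$, the scheme $W$ is a curve. The annihilator of $\theta$ kills $\xi$, so $\tau\subset W$.

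\begin{lem}\label{global}
The sections of $M|_W$ do not separate $\tau$, and $\deg M|_W\leq 2p_a(W)$. Moreover, $W$ is generically Gorenstein.
\end{lem}

\begin{proof}
By \eqref{duality} applied to $W$, the functional $\xi$ kills $H^0(W,M)$. Since $\II_\tau\xi=0$, the form $\theta$ defines an injection $\II_\tau\OO_W\otimes M\to\omega_W$. At each generic point the two sides have the same length, so it is an isomorphism there. Taking Euler characteristics gives $\deg M|_W+\chi(\OO_W)-2\leq-\chi(\OO_W)$.
\end{proof}

Put $S=\OO_{W,x}$, and let $\fc\subset S$ be the image of $\JJ_-$. This ideal is a quotient of $(\JJ_-/\JJ)_x$, so $\II_C\fc=0$. The kernel of the quotient map is $\Lambda$-stable, because $\Lambda/\OO_{C,x}$ has finite length and $S$ has no non-zero submodule of finite length. Hence \emph{$\fc$ is a $\Lambda$-module}. Fix $u\in\JJ_-$ with $\xi(u)=1$. It lies in $\fm\setminus\fm^2$ and is non-zero in $\fc$. In particular, $C$ is a component of $W_{\rm red}$.

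\subsection{Projection to a plane}

\begin{lem}\label{projection}
There are $y,z$ such that $u,y,z$ are coordinates, $\II_\tau=(u^2,y,z)$, and the following hold for $R=\bC\{y,z\}$.
\begin{enumerate}
\item The image $S_0$ of $R$ in $S$ has finite colength.
\item The $R$-module $S$ is minimally generated by $1$ and $u$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $S_\fq$ has principal maximal ideal for every minimal prime $\fq$. It is a quotient of the two-dimensional regular local ring $(\OO_{X,x})_\fq$, in which $u\notin\fq^2$. If $\fq$ is not a branch of $C$, then $u=0$ in $S_\fq$, and the claim follows.

If $\fq$ is a branch of $C$, then $u$ lies in the socle of the Gorenstein ring $S_\fq$. When $\fq^2S_\fq=0$, this ring has length at most two. Otherwise its socle lies in $\fq^2S_\fq$, so $\II_W$ contains an element congruent to $u$ modulo $\fq^2$. The claim holds in both cases.

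Choose a non-zero-divisor $y\in\II_\tau\setminus\fm^2$ on $S$, and complete $u,y$ to coordinates by some $z\in\II_\tau$. In the notation of Subsection \ref{residues}, the functions $u,z$ embed $\operatorname{Spec}Q$ as a finite curvilinear subscheme of the affine plane over $K$. So $z+\lambda u$ generates the $K$-algebra $Q$ for all but finitely many $\lambda\in K$. Replacing $z$ by $z+\lambda u$ for a suitable $\lambda\in y\,\bC\{y\}$ gives (1).

By Lemma \ref{branches}(3), we have in $S$
$$
u^2\in u\fc\subset(y,z)\Lambda\fc=(y,z)\fc.
$$
Thus $S/(y,z)S=\OO_\tau$, which proves (2).
\end{proof}

\begin{prop}\label{equations}
The curve $W$ is an unprojection along $\tau$. In the coordinates of Definition \ref{unproj}, if $\theta_0$ generates $\omega_{S_0}$, then $\xi$ is a non-zero multiple of $f\mapsto\Res(fy^{e-1}\theta_0)$.
\end{prop}

\begin{proof}
The $R$-module $S$ is torsion, has depth one, and has two minimal generators. Its minimal resolution is therefore $0\to R^2\to R^2\to S\to0$. Write the two relations as $p_iu=g_i$, with $p_i,g_i\in\fn=(y,z)$. Then $S/S_0\simeq R/\fp$, where $\fp=(p_1,p_2)$. So $\fp$ is $\fn$-primary and
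$$
\fp=\{r\in R\mid rS\subset S_0\}.
$$
Since $S$ and $S_0$ agree generically, $S_0=R/(\Phi)$ with $\Phi=p_1g_2-p_2g_1$. In particular $\omega_{S_0}$ has a generator $\theta_0$, and \eqref{canonical} gives $\omega_S=\fp\theta_0$.

We have $\Res(R\theta)=\xi(R)=0$, so $\theta=\sigma\theta_0$ for some $\sigma\in R$. Likewise $\xi(\fn S)=0$ gives $\fn\theta\subset\omega_S$, that is, $\sigma\fn\subset\fp$.

Suppose that $\sigma$ were integral over $\fp$. Then $\sigma|_C\in\fp\Lambda$, because $\Lambda$ is a product of discrete valuation rings. Since $\fc$ is a $\Lambda$-module, we would get
$$
\fc\theta=\sigma\fc\theta_0\subset\fp\fc\theta_0\subset\omega_S,
$$
contrary to $\Res(u\theta)=1$. By Lemma \ref{socle}, after changing the coordinates of $R$ and the basis of relations, we have $p_1=y^e$ and $p_2=z$. The element $\sigma$ spans the socle of $R/\fp$, so it is a non-zero multiple of $y^{e-1}$ modulo $\fp$. This gives the formula for $\xi$.

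Finally, $g_iS\subset p_iS\subset S_0$, so $g_i\in\fp$. Write $g=Ap$ for the column vectors $g=(g_i)$ and $p=(p_i)$. Then $G_1=G_2=0$ in $S$, hence $\fp G_0=0$, and hence $G_0=0$ in $S$. The ring $\OO_{X,x}/(G_0,G_1,G_2)$ is generated over $R$ by $1$ and $u$, and these satisfy the defining relations of $S$. So its surjection onto $S$ is an isomorphism. Since $G_0\in\II_\tau$, the matrix $A(0)$ is nilpotent.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{numerical}}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of $W$ clearly prevents very ampleness. Conversely, if $K_X+N$ is not very ample, then by Theorem \ref{known}(2) some tangent vector $\tau$ is not separated. Choose $B$ by Lemma \ref{exists}. The curve $W$ has the stated properties by Proposition \ref{equations} and Lemmas \ref{global} and \ref{branches}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{numerical}]
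Suppose that $K_X+mL$ is not very ample, and take $C$ as above. Nadel and Kodaira vanishing give $H^1(Z,K_X+5L)=0$. As $\dim Z=1$, we get $H^1(C,K_X+5L)=0$, and so $(K_X+5L)\cdot C\geq p_a(C)-1$.

Put $\mu=\mult_xC$ and $r=(m-5)L\cdot C\geq2$, so that $\mu\geq r+1$. The function $G_2$ contains the term $uz$, so it has multiplicity at most two. Hence $\OO_{C,x}/\fm^k$ has length at most $k^2$, while $\Lambda/\fm^k\Lambda$ has length $k\mu$. Taking $k=\lfloor\mu/2\rfloor$, we find
$$
p_a(C)\geq\dim\Lambda/\OO_{C,x}\geq k(\mu-k)\geq\frac{\mu^2-1}4\geq\frac{r^2}4+1.
$$
This contradicts the hypothesis.
\end{proof}

\section{Ordinary centres}

We keep the notation of Sections 3 and 4. Theorem \ref{main2} will follow from the next proposition.

\begin{prop}\label{six}
Suppose that $W$ is reduced at $x$ and that $\Delta$ has multiplicity at least $2$ along every component of $W$ through $x$. Then $(m-5)L\cdot C<6$.
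\end{prop}

\subsection{Linkage to an arc}
Assume the hypotheses of Proposition \ref{six}. Near $x$ write $\Delta=\frac2k\operatorname{div}F$, with $F$ holomorphic and $k$ a positive integer. Let $\ell$ be the arc $y=z=0$.

\begin{lem}\label{arc}
The coordinates in Proposition \ref{equations} can be chosen so that $\ord(F|_\ell)\leq 3k$.
\end{lem}

\begin{proof}
Let $v$ be the monomial valuation with weights $(1,2,2)$ on $(u,y,z)$. Its log discrepancy is $5$. Since $u\in\JJ((1-\epsilon)\Delta)$, we have $v(\Delta)\leq6$, that is, $v(F)\leq3k$.

Replace $y,z$ by $y+\lambda_1G_0$ and $z+\lambda_2G_0$, with general constants $\lambda_i$. Their images in $S$ do not change, so Proposition \ref{equations} holds with the same $A$ and $e$. Since $G_0\equiv u^2$ modulo $(y,z)$, the new arc is given in the old coordinates by $y=\alpha_1u^2+\cdots$ and $z=\alpha_2u^2+\cdots$, with $\alpha_1,\alpha_2$ general. On this arc $F$ has order $v(F)$.
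\end{proof}

The zero set of $(G_1,G_2)$ is $W\cup\ell$. This ideal equals $\II_W$ along $W\setminus\{x\}$, and it equals $(y^e,z)$ along $\ell\setminus\{x\}$. Let $b$ be a branch of $W$, with parameter $t$. Away from $x$, the leading term of $F$ along $b$ can be written as
$$
F=G_1^k\,\varphi_b(t,\lambda)+(\text{terms of order}>k\text{ along }b),\qquad\lambda=G_2/G_1.
$$
Here $\varphi_b$ is a polynomial in $\lambda$, possibly zero, whose coefficients are meromorphic in $t$. Let $\ord_t\varphi_b$ be the least order of these coefficients. Set $\nu_b=-\frac2k\ord_t\varphi_b$, and write $a^+=\max\{a,0\}$.

\begin{lem}\label{linkage}
We have $\sum_b\nu_b^+\leq6e$.
\end{lem}

\begin{proof}
Choose general constants $\lambda$ and $\gamma$. Put $F'=F+\gamma G_1^k$, and let $\Sigma$ be the surface germ $G_2=\lambda G_1$. It is smooth at the general points of $\ell$ and of the branches of $W$, and on it $\operatorname{div}G_1=W+e\ell$. Every component of $\Sigma$ contains one of these curves.

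We apply \eqref{parshin} to $F'$ and $G_1$ on the normalization of $\Sigma$. A branch $b$ of $W$ contributes
$$
\ord_t(\varphi_b(t,\lambda)+\gamma)=-\tfrac k2\nu_b^+.
$$
The arc $\ell$ contributes $e\ord(F|_\ell)\leq3ke$. In particular, $F'$ is non-zero on every component of $\Sigma$. Any other curve $\Gamma$ contributes $-v_\Gamma(F')\ord(G_1|_\Gamma)\leq0$. The contributions sum to zero, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{six} and Theorem \ref{main2}}

\begin{proof}[Proof of Proposition \ref{six}]
In the reduced ring $S$ we have $u\neq0$ and $\II_Cu=0$, so $u\notin\II_C$. Thus $\JJ_-$ is trivial at the generic point of $C$, while $\JJ$ is not. By condition (d), $(X,\Delta)$ is log canonical there and $E$ is its only log canonical place with centre $C$. Since $\mult_C\Delta\geq2$, the divisor $E$ is obtained by blowing up $C$, and $\mult_C\Delta=2$. Put
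$$
\Delta_E=(\pi^*\Delta-K_{Y/X}-E)|_E,
$$
so that $\LL=\OO_E(\Theta-\Delta_E)$.

Let $b$ be a branch of $C$. Near $h^{-1}(b)$, the functions $(t,\lambda)$ identify $E$ bimeromorphically with the product of a disc and $\bP^1$. Let $\Gamma_b$ be the divisor $t=0$ in this product. Take $\theta_0=dy\wedge dz/d\Phi$. From $\Phi=zG_1-y^eG_2$ we get
$$
du\wedge dy\wedge dz=\pm\,\theta_0\wedge dG_1\wedge dG_2\quad\text{along }b\setminus\{x\}.
$$
Hence the residue along $E$ of $(du\wedge dy\wedge dz)^{\otimes k}/F^2$ is $\pm(\theta_0\wedge d\lambda)^{\otimes k}/\varphi_b^2$. Its divisor on $E$ is $-k\Delta_E$. So the log discrepancy of $\Gamma_b$ for $(E,\Delta_E)$ is
\begin{equation}\label{discrepancy}
1+\ord_b\theta_0+\nu_b.
\end{equation}

Define $P=\sum\eta_bb$, where $b$ runs over the branches of $C$ and
$$
\eta_b=\min\big\{\mu_b,\ (\nu_b-(e-1)\mu_b)^+\big\}.
$$
Let $s$ be the sum of the $\mu_b$ with $\eta_b>0$. Then $\deg P\leq s$, and Lemma \ref{linkage} gives $\deg P\leq6e-(e-1)s$. Adding $e-1$ times the first inequality to the second, we obtain $\deg P\leq6$.

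By Lemma \ref{key}, it remains to show that $\xi$ kills $\NN_P$. Using the idempotents of $\Lambda$, it suffices to consider $f\in\JJ_-$ whose class lies in the stalk of $\NN_P$ at a single branch $b$. Then $f$ vanishes on all other branches of $W$. By Proposition \ref{equations}, $\xi(f)$ is a multiple of the residue of $fy^{e-1}\theta_0$ on $b$.

If $\eta_b=\mu_b$, then $f\in\fm\JJ_-+\JJ$, so $\xi(f)=0$. Otherwise $\eta_b\geq\nu_b-(e-1)\mu_b$. The definition of $\NN_P$ and \eqref{discrepancy} give
$$
\ord_bf+1+\ord_b\theta_0+\nu_b>\eta_b\geq\nu_b-(e-1)\mu_b.
$$
Since $\ord_by\geq\mu_b$, the form $fy^{e-1}\theta_0$ is holomorphic on $b$, and again $\xi(f)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $\tau$ is not separated. Let $\pi:Y\to X$ be a log resolution of $D$, and let $T$ be an effective exceptional divisor with $-T$ relatively ample. For small $\epsilon>0$, a small general rational perturbation $B$ of $(1+\epsilon)\pi^*D+\epsilon T$ is adapted to $\tau$ and satisfies $\lfloor B\rfloor=\lfloor\pi^*D\rfloor$. Construct $\Delta$, $C$ and $W$ from this $B$.

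We have $\JJ(D)\subset\JJ\subset\II_W$. Hence every component $C'$ of $W$ through $x$ is supported on an ordinary centre of $D$. At its generic point $(X,D)$ is log canonical, so $\JJ(D)$ is radical there. As $W$ has no embedded points, it is reduced at $x$.

The pair $(X,\Delta)$ is not klt along $C'$, so some divisor on $Y$ with centre $C'$ has positive coefficient in $\lfloor cB\rfloor-K_{Y/X}$. This divisor is also a non-klt place of $(X,D)$, so it is the one obtained by blowing up $C'$. Thus $\mult_{C'}\Delta\geq2$. Proposition \ref{six} now gives $(m-5)L\cdot C<6$, which is impossible for $m\geq11$.
\end{proof}

\end{document}
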